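\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\begin{center}
{\LARGE\textbf{Autoregressive processes, high thresholds\\[2mm] and the Wiener--Hopf factor}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.5cm}

\noindent\textbf{Abstract:} We solve the first passage problem at high thresholds for AR(1)-processes with arbitrary innovations. The passage rate is given by one formula, built from the stationary law and the Wiener--Hopf factor of a random walk. Its relative error has a bound with absolute constants, valid for all innovation laws and all coefficients in $(0,1)$. We obtain the mean and the distribution of the threshold time, and an identity for its joint transform with the overshoot. The results extend to all L\'evy-driven Ornstein--Uhlenbeck processes that have a stationary law. As an example we derive a Cram\'er--Lundberg formula for the run length of an exponentially weighted moving average.

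\section{Introduction}
Let $0<\lambda<1$, let $Z,Z_1,Z_2,\dots$ be i.i.d., and consider
\[X_n=\lambda X_{n-1}+Z_n,\qquad \tau_b=\inf\{n\ge0:X_n>b\}.\]
We assume $E\log(1+|Z|)<\infty$, which is necessary and sufficient for a stationary law to exist. Let $\theta$ have this law. Under $P_x$ the process starts in $x$, and under $P$ it is stationary and indexed by $\mathbb Z$.

Christensen \cite{C} computed the joint law of $\tau_b$ and the overshoot $X_{\tau_b}-b$ when the upward innovations are of phase type. As the obstacle in the general case he names the absence of a Wiener--Hopf factorization. In surveillance and reliability problems the threshold is high, and often $\lambda$ is close to $1$ as well. One then wants $E_x\tau_b$ up to a factor close to $1$.

Such results have been obtained for one class of tails at a time. For fixed $\lambda$, Finster \cite{Fi} found the joint limit law of time and overshoot for tails of Pareto or exponential type. The extreme value theory of moving averages covers regularly varying, convolution equivalent and certain smooth light tails \cite{DR1,DR2,R,KL}. In continuous time there are results for Gaussian noise \cite{Pi}, exponential upward jumps \cite{BN}, and regularly varying or convolution equivalent noise \cite{Fa1,Fa2}. Renewal shot noise with exponential marks is treated in \cite{WZ}. For $\lambda\to1$ there are run length approximations for Gaussian observations and exponential families \cite{SW,W}. Pollak and Tartakovsky \cite{PT} prove asymptotic exponentiality for a general class of monotone Harris chains, but their rate is defined through an unknown quasi-stationary law.

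We show that at high thresholds no assumption on the form of the tail is needed. Freeze the drift of the process at the level $b$. This gives the random walk and the maximum
\[S_n=\sum_{i=1}^n\bigl(Z_i-(1-\lambda)b\bigr),\qquad M_b=\max_{0\le n\le\zeta}S_n,\]
where $\zeta$ is an independent time with $P(\zeta\ge n)=\lambda^n$. The law of $M_b$ is the Wiener--Hopf factor of the walk, and Spitzer's identity reads
\[Ee^{-uM_b}=\exp\Bigl(\sum_{n\ge1}\frac{\lambda^n}{n}\bigl(Ee^{-uS_n^+}-1\bigr)\Bigr).\]
With $\theta$, $Z$ and $M_b$ independent, define
\begin{equation}\label{kappa}
\kappa(b)=P\bigl(\theta>b\ge\lambda\theta+Z+M_b\bigr).
\end{equation}
Write $Q(l)=\sup_xP(x\le\theta\le x+l)$. For $b>0$ and small $\delta>0$ we use the conditions
\begin{gather}
P(\theta>b)>0\quad\text{and}\quad P(|\theta|>\delta b)\le\delta,\tag{A}\\
Q\bigl(b\lambda^{\delta/\kappa(b)}\bigr)\le\delta.\tag{B}
\end{gather}
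Condition (A) says that the threshold is high. Condition (B) ensures that the starting point is forgotten before the passage. For a fixed process with $\theta$ unbounded above, both hold for every $\delta$ once $b$ is large.

Our results are the following. The exponent $c>0$ and all implied constants are absolute.
\begin{enumerate}
\item Under (A), clusters of exceedances occur at rate $\kappa(b)(1+O(\delta^c))$ (Theorem \ref{rate}). Under (A) and (B), for $|x|\le b/2$ and $t\ge0$,
\[\kappa(b)E_x\tau_b=1+O(\delta^c),\qquad P_x(\kappa(b)\tau_b>t)=e^{-t}+O(\delta^c)\]
(Theorem \ref{time}).
\item For the stationary process, the joint Laplace transform of time and overshoot satisfies an identity of Pecherskii--Rogozin type with the same error (Theorem \ref{over}).
\item Since the bounds do not depend on $\lambda$ or on the law of $Z$, they pass to L\'evy-driven Ornstein--Uhlenbeck processes (Section \ref{sOU}). Examples are given in Section \ref{sEx}.
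\end{enumerate}

Two of the ideas are old. Counting clusters by their last exceedance is due to O'Brien \cite{O}. Approximating a cluster by a random walk underlies \cite{Pi,Si}, Aldous' clumping heuristic \cite{A} and Smith's treatment of the extremal index \cite{Sm}. Our task is to justify this approximation when there is no scaling limit and no density. Section \ref{sCl} collects elementary estimates. The main step is a local bound for the stationary law in Section \ref{sLoc}.

\section{Clusters of exceedances}\label{sCl}
In Sections \ref{sCl}--\ref{sJoint} we assume (A) with $\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant. The letters $c,C$ denote positive absolute constants that may change from line to line. In the proofs we scale so that $b=1$, and we write $\tau,\kappa,M$ for $\tau_b,\kappa(b),M_b$.

\subsection{Notation and the size of the noise}
Put
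\[V_n=X_n-1,\quad \xi_n=Z_n-(1-\lambda),\quad Y_n=\sum_{i=1}^n\lambda^{n-i}Z_i,\quad W_n=Y_n-(1-\lambda^n).\]
Then $V_n=\lambda V_{n-1}+\xi_n=\lambda^nV_0+W_n$. Let $\nu$ be the stationary law of $V$, and let $P^v$ refer to $V_0=v$. We set
\[T=\lfloor1/(1-\lambda)\rfloor,\qquad a=\lceil\sqrt\delta\,T\rceil,\qquad N=T\lceil\delta^{-1/2}\rceil,\qquad w=33\delta.\]
These satisfy
\[\tfrac1{2T}\le1-\lambda\le\tfrac1T,\quad \lambda^{T-1}\ge e^{-1},\quad\lambda^T\le\tfrac12,\quad 1-\lambda^a\ge\tfrac13\sqrt\delta,\quad\lambda^N\le\delta.\]
If $T\ge2$, then also $\lambda^T\ge1/4$.

\begin{lem}\label{noise}
For all $n\ge1$ we have $P(|Y_n|>2\delta)\le2\delta$ and $P(\max_{j\le nT}|Y_j|>w)\le3n\delta$.
\end{lem}
\begin{proof}
The first bound follows from $Y_n=X_n-\lambda^nX_0$. Suppose that $|Y_j|>11\delta$ for the first time at $j\le T$. Then $Y_T-\lambda^{T-j}Y_j$ is an independent copy of $Y_{T-j}$, so $|Y_T|>2\delta$ with conditional probability at least $1-2\delta$. Hence $P(\max_{j\le T}|Y_j|>11\delta)\le3\delta$. Apply this to $n$ consecutive blocks of length $T$ and use $\lambda^T\le1/2$.
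\end{proof}

We call the noise \emph{calm} if $|Y_j|\le w$ for all $j\le2N$. This has probability $1-O(\sqrt\delta)$, and the same applies to the noise after any stopping time. Calm noise implies
\begin{equation}\label{calm}
\begin{aligned}
&V_j<0\ \text{ for }a\le j\le2N,&&\text{if }V_0\le0,\\
&V_j\le0\ \text{ for }0\le j\le2N,&&\text{if }V_0\le-w,\\
&S_j<0\ \text{ for }a\le j\le2N.
\end{aligned}
\end{equation}
The last line uses $\sum_{i\le j}Z_i=Y_j+(1-\lambda)\sum_{i<j}Y_i$.

\subsection{The cluster rate}
By stationarity,
\[k_n:=P(\tau=n)=P(V_0>0;\ V_{-1},\dots,V_{-n}\le0)=P(V_0>0;\ V_1,\dots,V_n\le0).\]
This sequence decreases. We call $k:=k_N$ the cluster rate.

\begin{lem}\label{runs}
For $n\ge a$ we have $k_n\ge(1-\beta_n)k_a$, where
\[\beta_n=P^0(V_j>0\text{ for some }j\in[a,a+n]).\]
In particular $k\le k_a\le(1+O(\sqrt\delta))k$.
\end{lem}
\begin{proof}
Call $t$ an $n$-entrance if $V_t>0$ and $V_{t-1},\dots,V_{t-n}\le0$. The shift from one $a$-entrance to the next preserves the measure. So $k_n$ is the probability that $0$ is an $a$-entrance whose successor is an $n$-entrance.

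Given an $a$-entrance at $0$, let $\sigma$ be the first positive time with $V_\sigma\le0$. There is no $a$-entrance in $(0,\sigma+a)$. By the strong Markov property and monotonicity in the starting point, $V\le0$ on $[\sigma+a,\sigma+a+n]$ with probability at least $1-\beta_n$. In that case the next $a$-entrance is an $n$-entrance. Finally, $\beta_N=O(\sqrt\delta)$ by (\ref{calm}).
\end{proof}

Call $t$ an \emph{exit} if $V_t>0$ and $V_{t+1},\dots,V_{t+a}\le0$. Each time is an exit with probability $k_a\le2k$. Suppose that from every $v$ in a set $B$ there is an exit in $[0,n]$ with probability at least $p$. A union bound then gives
\begin{equation}\label{occ}
\nu(B)\le2(n+1)k/p.
\end{equation}

\begin{lem}\label{mass}
\begin{enumerate}[(a)]
\item From any $v\in(0,y]$ there is an exit before time $C(a+T\log(1+y))$ with probability at least $1/2$. Hence $\nu((0,y])\le C(a+T\log(1+y))k$, and $k>0$.
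\item $P(\xi_1>2)\le Ck$, and $\nu(I)\le CT\log(2+|I|)\,k$ for every bounded interval $I\subset(0,\infty)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $n=a+\lceil\log(1+y)/(1-\lambda)\rceil$ we have $V_n\le\lambda^a-1+Y_n$. This is negative with probability at least $1-2\delta$. If the noise is calm after the first time $\sigma$ with $V_\sigma\le0$, then the last time before $\sigma+a$ at which $V>0$ is an exit.

(b) With probability at least $1/2$ we have $|X_j|\le1/2$ for $-a\le j\le0$. On this event, $Z_1>2$ produces an $a$-entrance at time $1$, and $Y_T>2$ produces one in $[1,T]$. Thus $P(Z>2)\le Ck$ and $P(Y_T>2)\le CTk$. For $y\ge4$,
\[(1-2\delta)P(y<\theta\le\tfrac32y)\le P(X_0>y\ge X_T)=P(X_0\le y<X_T)\le P(Y_T>2).\]
Use (a) for $I\cap(0,3]$, and cover the rest of $I$ by $O(\log(2+|I|))$ intervals $(y-1,\frac32y-1]$ with $y\ge4$.
\end{proof}

\section{The stationary law near the threshold}\label{sLoc}
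Let $\eps=\delta^{c_0}$, where $c_0\in(0,1/80]$ is a small absolute constant to be fixed later. The constants $C$ in this section do not depend on $c_0$. Put
\[\pi(v)=P^v(\tau\le N),\qquad J=\{v\le0:\pi(v)>\eps\}.\]
So $J$ is the region below the threshold from which a quick return is not negligible. In this section we assume $J\neq\emptyset$, and we show that very short subintervals of $J$ have stationary mass much smaller than $k$.

\subsection{Consequences of a quick return}
The function $\pi$ is increasing and left-continuous. So $J=(-s,0]$ for some $s>0$, and $s\le w$ by (\ref{calm}). We say that the noise makes a \emph{rise} if
\[\lambda^js/2<W_j\le w\quad\text{for some }j\in[1,a].\]
The rise ends at the first such $j$. From $\pi(-s/2)>\eps$ and (\ref{calm}) we see that, with probability at least $\eps/2$, the noise is calm and makes a rise. In particular $1-\lambda<w$. Hence
\begin{equation}\label{Tlarge}
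T\ge1/(2w),\qquad a\le2\sqrt\delta\,T,\qquad\lambda^{-a}\le2.
\end{equation}

\begin{lem}\label{rise}
Let $A=2\log(8/\eps)$.
\begin{enumerate}[(a)]
\item $\nu([-s,0])\le C\eps^{-2}ak$ and $\int e^{-A|v|/s}\,\nu(dv)\le C\eps^{-1}ak$.
\item There is $n_*\ge5T$ with $P(0\le W_{n_*}\le T)\ge(\eps/2)^{5T}/(5Ta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A rise takes $v\le0$ into $(\min(v+s/2,0),w]$. So at most $j$ consecutive rises lead from $[-js/2,0]$ into $(0,w]$. Since $Tw\le a$, Lemma \ref{mass}(a) and (\ref{occ}) give, for $j\ge1$,
\[\nu([-js/2,0])\le Cj(2/\eps)^jak,\qquad\nu((0,js])\le Cjak.\]
Take $j=2$ for the first claim and sum over $j$ for the second.

(b) Starting from $0$, a sequence of $5T$ consecutive rises ends in $(0,5Tw]\subset[0,T]$, at some time in $[5T,5Ta]$. Choose the most likely of these times.
\end{proof}

A rise has to overcome the drift. The next lemma deduces that, on some scale $z$, the innovations accumulate a variance much larger than $z^2$.

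\begin{lem}\label{scale}
There is $z\in[s,2w]$ such that
\[P(|Z|>z)\le\eps^{35}\qquad\text{and}\qquad T\Var\bigl(Z\bigm||Z|\le z\bigr)\ge\tfrac12z^{3/2}.\]
\end{lem}
\begin{proof}
Write $m(y)=E[Z;|Z|\le y]$ and $\gamma=\eps^{40}\ge\sqrt\delta$. By Lemma \ref{noise}, with probability at least $1-3\delta$ the variables $Z_1,\dots,Z_T$ and their sum all lie in $[-2w,2w]$. Hence $TP(|Z|>2w)\le6\delta$. Moreover, the sum of the variables truncated at $2w$ lies in $[-2w,2w]$ with probability at least $1-3\delta$. The Berry--Esseen theorem forces its variance to be $O(w^2)$. Chebyshev's inequality then gives $T|m(2w)|\le C\delta$.

Consider the scales $y=2^{1-i}w$, $i\ge0$, that satisfy $y\ge\max(s,1/T)$. There is at least one by (\ref{Tlarge}). Call such a scale \emph{rich} if
\[TE[Z^2;|Z|\le y]\ge\varphi(y):=y^{3/2}+\gamma(y/T)^{1/2}.\]
Let $z$ be the largest rich scale, or the smallest scale if none is rich. Summing over the scales $y>z$ gives
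\[TE[|Z|;z<|Z|\le2w]\le\sum_{y>z}2\varphi(y)/y\le C\gamma.\]
Thus $T|m(z)|\le C\gamma$. Since $z\ge1/T$, also $P(|Z|>z)\le C\gamma\le\eps^{35}$. If $z$ is rich, then $\varphi(z)\ge\gamma/T$ yields
\[T\Var\bigl(Z\bigm||Z|\le z\bigr)\ge\varphi(z)-4Tm(z)^2\ge\varphi(z)/2,\]
as required.

Suppose that $z$ is not rich. Then $z<2\max(s,1/T)$. A rise implies
\[\sum_{i\le j}\lambda^{-i}Z_i>\frac s2+\frac j{2T}\quad\text{for some }j\le a.\]
Split this sum into four parts.
\begin{itemize}
\item Terms with $|Z_i|>2w$ are absent with probability at least $1-6\delta$.
\item By the maximal ergodic inequality, the terms with $z<|Z_i|\le2w$ contribute at most $j/(8T)$ for all $j\le a$, with probability at least $1-C\gamma$.
\item The means of the variables $Z_i1_{\{|Z_i|\le z\}}$ contribute at most $j/(8T)$.
\item What remains is a martingale. By the H\'ajek--R\'enyi inequality, it exceeds $s/2+j/(4T)$ at some $j\le a$ with probability at most
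\[\sum_{j\ge1}\frac{4\varphi(z)/T}{(s/2+j/(4T))^2}\le\frac{C\varphi(z)}{z}\le C\gamma.\]
\end{itemize}
So a rise has probability at most $C\gamma<\eps/2$, a contradiction.
\end{proof}

\subsection{Smoothing by geometric weights}
The weights $\lambda^j$ remove any lattice structure down to the scale $1/T$. We need a form of this fact that stays useful far out in the tails. Put $R=\lceil\log T\rceil$.

\begin{lem}\label{smooth}
Let $\Gamma\subset\{0,\dots,RT-1\}$ contain at least half of each block $[iT,(i+1)T)$, $0\le i<R$. Let $\eta_j$ be i.i.d.\ with $|\eta_j|\le1$ and $K:=T\Var\eta_0\ge e^{C_1A}$, where $C_1$ is a large absolute constant. Then $H=\sum_{j\in\Gamma}\lambda^j\eta_j$ satisfies
\[P(x\le H\le x+1/T)\le\frac{e^{CA}}T\,Ee^{-A|H-x|}\qquad\text{for all }x\in\mathbb R.\]
\end{lem}
\begin{proof}
We first show that, if $|y|\le T/4$ and $\Gamma'\subset[0,T)$ has at least $T/2$ elements,
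\begin{equation}\label{trig}
\sum_{j\in\Gamma'}(1-\cos(y\lambda^j))\ge cT\min(1,y^2).
\end{equation}
This is clear for $|y|\le3$. For $|y|>3$, the points $|y|\lambda^j$, $j<T$, lie in $[1,|y|]$ and are at least $|y|/(2eT)$ apart. At most $|y|/2$ multiples of $2\pi$ come within $1/50$ of this range. So at most
\[\frac{|y|}2\Bigl(\frac{2eT}{25|y|}+1\Bigr)\le\frac T4\]
of the points are within $1/50$ of $2\pi\mathbb Z$. This proves (\ref{trig}).

For $|v|\le A$ let $\Lambda(v)=\log Ee^{vH}$ and $d\tilde P=e^{vH-\Lambda(v)}dP$. Under $\tilde P$ the $\eta_j$ are independent, and their laws have densities in $[e^{-2A},e^{2A}]$ with respect to the original law. So the variance $\sigma^2$ of $H$ under $\tilde P$ lies in $[ce^{-4A}K,Ce^{4A}K]$. Its characteristic function $f$ satisfies
\[|f(t)|^2\le\exp\Bigl(-e^{-4A}\sum_{j\in\Gamma}E\bigl[1-\cos(t\lambda^j(\eta_0-\eta_1))\bigr]\Bigr).\]
For $|t|\le T/8$ apply (\ref{trig}) in each block. Using $\min(1,y^2d^2)\ge\frac14d^2\min(1,y^2)$ for $|d|\le2$, we get
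\[|f(t)|\le\exp\Bigl(-K'\sum_{i<R}\min(1,t^2\lambda^{2iT})\Bigr),\qquad K'=ce^{-4A}K.\]
The sum is at least $t^2$ for $|t|\le1$, and at least $\frac12(1+\log_4|t|)$ for $1\le|t|\le T/8$. Esseen's concentration inequality \cite[Section 1.5]{Pe} now gives
\[\tilde P(x\le H\le x+1/T)\le\frac CT\int_{-T/8}^{T/8}|f(t)|\,dt\le\frac{C}{T\sqrt{K'}}.\]
On the other hand, the Berry--Esseen theorem gives $\tilde P(|H-\Lambda'(v)|\le C_2)\ge1/\sigma$ for a suitable absolute constant $C_2$.

Choose $v\in[-A,A]$ with $v(x-\Lambda'(v))=A|x-\Lambda'(v)|$: solve $\Lambda'(v)=x$ if possible, and otherwise take the appropriate endpoint. Undoing the change of measure yields
\[P(x\le H\le x+1/T)\le\frac{Ce^{\Lambda(v)-vx+A}}{T\sqrt{K'}},\qquad Ee^{-A|H-x|}\ge\frac{e^{\Lambda(v)-vx-2AC_2}}\sigma.\]
The ratio of the two right-hand sides is at most $e^{CA}/T$.
\end{proof}

\subsection{The local estimate}
\begin{prop}\label{local}
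If $c_0$ is small enough, every interval $I\subset J$ of length at most $s/T$ satisfies
\[\nu(I)\le\eps^{-C}\sqrt\delta\,k.\]
\end{prop}
\begin{proof}
Realize $\nu$ as the law of $V=\sum_{j\ge0}\lambda^j\xi_j$. Take $z$ from Lemma \ref{scale}, and let $\ell_0\ge0$ be the least integer with $\lambda^{\ell_0}z\le s$. Then $\lambda^{\ell_0}z\ge s/2$. Consider the $R$ windows $[\ell_0+iT,\ell_0+(i+1)T)$, $0\le i<R$. Call an index $j$ \emph{big} if $|Z_j|>z$. Call a window \emph{blocked} if more than half of its indices are big.

\emph{Step 1: no window is blocked.} Condition on the set of big indices, on the innovations at these indices, and on all innovations outside the windows. Then $V/s$ is a constant plus a sum as in Lemma \ref{smooth}, with $\eta_j=\lambda^{\ell_0}Z_{\ell_0+j}/s$. Here $K\ge z^{-1/2}/8\ge c\delta^{-1/2}$, which exceeds $e^{C_1A}$ for small $c_0$. Integrating the conditional bound and using Lemma \ref{rise}(a) and (\ref{Tlarge}), we obtain
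\[P(V\in I,\text{ no window is blocked})\le\frac{e^{CA}}T\int e^{-A|v|/s}\,\nu(dv)\le\eps^{-C}\sqrt\delta\,k.\]

\emph{Step 2: a given window $[\ell,\ell+T)$ is blocked.} We claim that
\begin{equation}\label{blocked}
P(V\in I,\text{ the window is blocked})\le\eps^Tk.
\end{equation}
A bound on the probability of blocking would not suffice, because $k$ can be arbitrarily small. Write
\[V=U+\lambda^\ell\Bigl(\sum_{j<T}\lambda^j\xi_{\ell+j}+\lambda^TV''\Bigr),\qquad U=\sum_{j<\ell}\lambda^j\xi_j,\]
where $V''$ has law $\nu$. The probability of blocking is at most $p_0=2^T\eps^{35(T/2-1)}$, even if one innovation in the window is prescribed. We distinguish four cases. The first three rely on Lemma \ref{mass}(b).

(i) $V''>0$. Given all other variables, the event $V\in I$ confines $V''$ to an interval of length at most $2z4^R/T\le T$. This case contributes at most $CT^2p_0k$.

(ii) Some $\xi_j$ in the window exceeds $2$. This contributes at most $CTp_0k$.

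(iii) $U>3$. Given all other variables, $U$ is confined to an interval $I'\subset(3,\infty)$ of length at most $1$. The variable $V-U$ is independent of $U$ and lies in $[-2,0]$ with probability at least $1/2$. So $P(U\in I')\le2\nu(I'+[-2,0])\le CTk$, and this case contributes at most $CTp_0k$.

(iv) None of these occurs. Let $D$ consist of the $\lfloor T/4\rfloor$ big indices of the window with the smallest values of $\xi_j$. Let $D'$ consist of the indices of the window outside $D$ with $\xi_j>0$. Since there are at least $2|D|$ big indices,
\[\sum_{j<T}\lambda^j\xi_{\ell+j}\le2\sum_{j\in D'}\xi_j.\]
There are at most $3^T$ pairs $(D,D')$. For a fixed pair, all indices in $D$ are big with probability at most $\eps^{7T}$, independently of the other variables. So this case contributes at most $3^T\eps^{7T}\max_{n\le T}P(E_n)$, where
\[E_n=\{U\le3,\ V''\le0,\ \xi_0',\dots,\xi'_{n-1}\in(0,2],\ U+\lambda^\ell G>-s\},\qquad G=2\sum_{j<n}\xi_j'+\lambda^TV'',\]
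and the $\xi_j'$ are independent copies of $\xi_0$.

To make up for the factor $2$ in $G$, we insert a stretch of rises. Let $W'$ be an independent copy of $W_{n_*}$ from Lemma \ref{rise}(b), and put
\[V'=\sum_{j<n}\lambda^j\xi_j'+\lambda^n\bigl(W'+\lambda^{n_*}V''\bigr).\]
Both $V'$ and $U+\lambda^\ell V'$ have law $\nu$. On $E_n\cap\{0\le W'\le T\}$,
\[3T\ge V'\ge\tfrac13\sum_{j<n}\xi'_j+\tfrac1{32}V''\ge G/6.\]
If $G>0$, then $V'\in(0,3T]$. If $G\le0$, then $V'\ge G$, and so $U+\lambda^\ell V'\in(-s,3T+3]$. By Lemmas \ref{mass} and \ref{rise}(a),
\[P(E_n)\,P(0\le W'\le T)\le2\nu((-s,3T+3])\le C\eps^{-2}T^2k.\]
By Lemma \ref{rise}(b), case (iv) thus contributes at most $C\eps^{-2}T^4(96\eps^2)^Tk$. The four bounds together give (\ref{blocked}).

Summing (\ref{blocked}) over the windows adds at most $R\eps^Tk\le k/T\le C\delta k$ to the bound of Step 1.
\end{proof}

\section{The Wiener--Hopf formula for the cluster rate}
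We now compare the process with the frozen walk. Put $h(v)=P(v+M>0)$, so that $h=1$ on $(0,\infty)$ and
\[\kappa=E[1-h(V_1);V_0>0].\]
For $v\le0$, conditioning on the first step of the walk gives $h(v)=\lambda Eh(v+\xi_1)$. Hence
\[E^vh(V_1)-h(v)=\lambda^{-1}h(\lambda v)-h(v)\ge0\qquad(v\le0).\]
Let $g(v)$ equal this difference for $v\in J$, and $0$ otherwise. From now on $J$ may be empty.

\begin{lem}\label{comp}
For a suitable choice of $c_0$ we have $\int g\,d\nu\le\eps k$. Moreover, for all $v$,
\[-\delta\le\pi(v)-h(v)\le\eps+E^v\sum_{j<N}g(V_j).\]
\end{lem}
\begin{proof}
For the first claim we may assume $J=(-s,0]$. Then
\[\int g\,d\nu\le\lambda^{-1}E\,\nu\bigl(J\cap(-M/\lambda,-M]\bigr)+(\lambda^{-1}-1)\nu(J).\]
The random interval is empty unless $M<s$, and then its length is at most $2s/T$. Also $J$ is a union of $T$ intervals of length $s/T$. By Proposition \ref{local} the integral is at most $\eps^{-C}\sqrt\delta\,k$. We fix $c_0$ so that this is at most $\eps k$.

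The second claim is trivial for $v>0$, so let $v\le0$. As long as $V$ stays nonpositive we have $V_j\ge v+S_j$. This gives $h(v)\le\pi(v)+\lambda^N$. Next let $\sigma$ be the first time with $V_\sigma\notin J$. It is finite a.s., since from any point of $J$ we have $V_T<-s$ with probability at least $1/2$. Dynkin's formula gives
\begin{equation}\label{dynkin}
P^v(\sigma\le n,\ V_\sigma>0)\le E^vh(V_{\sigma\wedge n})=h(v)+E^v\sum_{j<\sigma\wedge n}g(V_j).
\end{equation}
If $V_\sigma\le0$, then $\pi(V_\sigma)\le\eps$. Taking $n=N$ completes the proof.
\end{proof}

\begin{thm}\label{rate}
There are absolute constants $c,C,\delta_0>0$ with the following property. For every $\lambda\in(0,1)$, every innovation law and every $b$ satisfying {\rm(A)} with $\delta\le\delta_0$, we have $\kappa(b)>0$ and
\[\Bigl|\frac{P(\tau_b=n)}{\kappa(b)}-1\Bigr|\le C\delta^c\qquad\text{for all }a\le n\le N.\]
\end{thm}
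\begin{proof}
By Lemma \ref{runs} it suffices to compare $\kappa$ with $k$. If $V_1,\dots,V_N\le0$, then the frozen walk started from $V_1$ and driven by the same innovations stays nonpositive for $N-1$ steps. Thus $\kappa\ge P(\zeta<N)k\ge(1-\delta)k$.

For the converse let $\sigma'$ be the first time $j\ge1$ with $V_j\notin J$. Apply (\ref{dynkin}) at time $1$ and let $n\to\infty$. This gives
\[\kappa\le P(V_0>0,\ V_{\sigma'}\le0)+\sum_{j\ge1}E[g(V_j);\,V_0>0,\ V_1,\dots,V_j\in J].\]
On the event in the first term, the process stays nonpositive for $N$ further steps with conditional probability at least $1-\eps$. So this term is at most $k/(1-\eps)$. In the $j$-th summand, shift time by $j$. The events then become disjoint, so the sum is at most $\int g\,d\nu\le\eps k$.
\end{proof}

\section{The joint distribution of threshold time and overshoot}\label{sJoint}
In this section we also assume (B). We first pass from the cluster rate to the law of $\tau$. The overshoot is then found by comparing two thresholds.

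\subsection{The threshold time}
Let $F(n)=P(\tau\le n)$. This function is subadditive. By (\ref{calm}),
\[Nk\le F(N)=O(\sqrt\delta),\qquad F(n)\le O(\sqrt\delta)+nk.\]
Taking $n_0=\lceil\delta/\kappa\rceil$, we obtain from (B) and Theorem \ref{rate} an integer $n_0$ with
\begin{equation}\label{mix}
F(n_0)=O(\sqrt\delta),\qquad Q(\lambda^{n_0}b)\le\delta.
\end{equation}
This is the only form in which (B) is used.

\begin{thm}\label{time}
Assume {\rm(A)} and {\rm(B)} with $\delta\le\delta_0$. Then for $|x|\le b/2$,
\[|\kappa(b)E_x\tau_b-1|\le C\delta^c,\qquad\sup_{t\ge0}|P_x(\kappa(b)\tau_b>t)-e^{-t}|\le C\delta^c.\]
The second bound also holds under $P$.
\end{thm}
\begin{proof}
By Theorem \ref{rate} we may replace $\kappa$ by $k$.

\emph{Step 1: early passage.} Put $p_n=P_{1/2}(\tau\le n)$. Drive the stationary process and the process from $1/2$ by the same innovations. Outside an event of probability $4\delta$, the latter does not exceed $1$ before time $T$, and from then on the two differ by at most $1/2$. Hence $p_n\le P(\tau_{1/2}\le n)+4\delta$. The strong Markov property gives $F(2n)\ge P(\tau_{1/2}\le n)p_n$. Therefore
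\begin{equation}\label{early}
p_n^2\le2F(n)+4\delta.
\end{equation}
Calm noise takes $X_0=1$ to $X_N\le1/2$, so $\beta_n\le O(\sqrt\delta)+p_n$ in Lemma \ref{runs}. Let $m=\lceil\delta^{1/6}/k\rceil\ge N$ and $t_0=mk\in[\delta^{1/6},2\delta^{1/6}]$. Then $F(m)\ge mk_m\ge t_0(1-O(\sqrt{t_0}))$. Together with the upper bound on $F$ this gives
\begin{equation}\label{Fm}
F(m)=t_0+O(\delta^{1/4}).
\end{equation}

\emph{Step 2: loss of memory.} Let $|x|\le1/2$. By (\ref{mix}) and (\ref{early}), $P_x(\tau\le n_0)=O(\delta^{1/4})$. At time $n_0$ the process from $x$ is within $\lambda^{n_0}$ of the stationary one, with probability at least $1-\delta$. By (\ref{mix}) their distribution functions at that time differ by at most $2\delta$. The map $y\mapsto P_y(\tau>n)$ is monotone, and $F(n+n_0)-F(n)\le F(n_0)$. It follows that
\begin{equation}\label{forget}
P_x(\tau>n)=1-F(n)+O(\delta^{1/4})\qquad\text{for all }n.
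\end{equation}

\emph{Step 3: the distribution.} Under $P$ we have $|X_n|\le1/2$ with probability at least $1-\delta$. The Markov property, (\ref{Fm}) and (\ref{forget}) give
\[1-F(n+m)=e^{-t_0}(1-F(n))+O(\delta^{1/4}).\]
Iterating, $1-F(jm)=e^{-jt_0}+O(\delta^{1/4}/t_0)$ for all $j$. By monotonicity $1-F(n)=e^{-kn}+O(\delta^{1/12})$ for all $n$. By (\ref{forget}) the same holds under $P_x$.

\emph{Step 4: the mean.} Integrating the tail of $k\tau$ up to $\log(1/\delta)$ gives the lower bound for $kE_x\tau$.

For the upper bound start from any $y\ge-1/2$, and let $\sigma$ be the first $j\ge m$ with $X_j\ge-1/2$. Let $X'$ be a stationary process with the same innovations, conditioned on $|X'_0|\le\delta$. For $j\ge T$, the bound $|X_j'|\le\delta$ implies $X_j\ge-1/2$. So $\sigma$ is at most the $m$-th return time of $X'$ to $[-\delta,\delta]$, and Kac's formula gives $E_y\sigma\le m/(1-\delta)$. Also
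\[P_y(\tau\le\sigma)\ge P_{-1/2}(\tau\le m)=t_0(1+O(\delta^{1/12})).\]
Restart at time $\sigma$ and repeat until the passage occurs. Summing over these trials gives
\[E_x\tau\le\frac{m}{(1-\delta)P_{-1/2}(\tau\le m)}=\frac{1+O(\delta^{1/12})}k.\qedhere\]
\end{proof}

\begin{rem}\rm
Condition (B) cannot be dropped. Let $\lambda=1/2$, $b=1$ and $P(Z=1)=p=1-P(Z=0)$ with $p\to0$. Then (A) eventually holds for every $\delta$, and $\kappa\sim p$. But from $x=0$ the passage needs two nonzero innovations, so $\kappa E_0\tau\to2$.
\end{rem}

\subsection{The overshoot}
In the next theorem the maxima $M_b$ and $M_{b+y}$ are independent of the process.

\begin{thm}\label{over}
Assume {\rm(A)} and {\rm(B)} with $\delta\le\delta_0$. For the stationary process, uniformly in $q\ge0$, $y\ge0$ and $u>0$,
\begin{align}
E\bigl[e^{-q\kappa(b)\tau_b};\,X_{\tau_b}+M_{b+y}>b+y\bigr]&=\frac1{1+q}\,\frac{\kappa(b+y)}{\kappa(b)}+O(\delta^c),\label{o1}\\
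E\bigl[e^{-q\kappa(b)\tau_b-u(X_{\tau_b}-b)}\bigr]\,Ee^{-uM_b}&=\frac1{1+q}\int_0^\infty ue^{-uy}\Bigl(1-\frac{\kappa(b+y)}{\kappa(b)}\Bigr)dy+O(\delta^c).\label{o2}
\end{align}
\end{thm}
\begin{proof}
Let $b=1$ and $b'=1+y$. Primes refer to the level $b'$. If $\theta\le b'$ a.s., then $Z\le(1-\lambda)b'$ and $M_{b'}=0$ a.s., and (\ref{o1}) is trivial. Otherwise (A) holds at $b'$.

Condition (\ref{mix}) holds at $b'$ too. To see this, let $n_1\ge0$ be the largest integer with $\lambda^{n_1}b'\ge1$. On $\{\tau'\le n_1\}$ we have $X_{n_1}>\delta$ with conditional probability at least $1-2\delta$. So $P(\tau'\le n_1)\le2\delta$, and $n_0+n_1+1$ can serve as $n_0$ at the level $b'$. Thus Theorem \ref{time} applies at both levels. Since $\tau'\ge\tau$, it shows that $r:=\kappa(b')/\kappa\le2$.

Put $\rho=e^{-q\kappa}$ and $\pi'(x)=P_x(\tau'\le N)$. From $x\in(1,b']$, calm noise leads to $|X_N|\le b'/2$. As $\kappa N=O(\sqrt\delta)$, we get for all $x>1$
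\[E_x\rho^{\tau'}=\pi'(x)+(1-\pi'(x))\frac r{r+q}+O(\delta^c+q\sqrt\delta).\]
Insert this into $E\rho^{\tau'}=E[\rho^\tau E_{X_\tau}\rho^{\tau'}]$. By Theorem \ref{time}, $E\rho^{\tau'}$ and $E\rho^\tau$ equal $r/(r+q)$ and $1/(1+q)$ up to $O(\delta^c)$. Hence, for $q>0$,
\[E[\rho^\tau\pi'(X_\tau)]=\frac r{1+q}+O\bigl((1+1/q)(\delta^c+q\sqrt\delta)\bigr).\]
We may assume $c\le1/4$. The error is then $O(\delta^{c/2})$ for $\delta^{c/2}\le q\le\delta^{-1/4}$. For larger $q$, the left side and $r/(1+q)$ are both $O(\delta^c)$. On $0\le q\le\delta^{c/2}$ both vary by $O(\delta^{c/2})$. So the error is $O(\delta^{c/2})$ for all $q\ge0$.

Now apply Lemma \ref{comp} at the level $b'$, with $h'(x)=P(x+M_{b'}>b')$. Take $n=\lceil\log(1/\delta)/\kappa\rceil$. On $\{\tau\le n\}$, bound the sum over $[\tau,\tau+N)$ by the sum over $[0,n+N)$. Stationarity gives
\[E|\pi'(X_\tau)-h'(X_\tau)|\le\eps+P(\tau>n)+(n+N)\eps k'=O(\eps\log(1/\delta)).\]
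This proves (\ref{o1}), with a smaller $c$.

For (\ref{o2}), build all the maxima $M_{b+y}$ from the same innovations and the same $\zeta$. By (\ref{calm}), with probability $1-O(\sqrt\delta)$ the maximum $M_b$ is attained at a time at most $a-1\le\sqrt\delta\,T$. In that case
\[M_b-\sqrt\delta\,y\le M_{b+y}\le M_b\qquad\text{for all }y\ge0.\]
Put $B=X_\tau-b+M_b$. The event in (\ref{o1}) then lies between $\{B>(1+\sqrt\delta)y\}$ and $\{B>y\}$. So its indicator, integrated against $ue^{-uy}dy$, equals $1-e^{-uB}+O(\sqrt\delta)$. Integrate (\ref{o1}) in the same way and subtract the result from $E\rho^\tau$.
\end{proof}

Formula (\ref{o2}) determines the joint transform at every $u$ for which $Ee^{-uM_b}$ is large compared with $\delta^c$. On these scales, time and overshoot are asymptotically independent.

\section{Ornstein--Uhlenbeck processes}\label{sOU}
Let $\alpha>0$, and let $L$ be a non-deterministic L\'evy process with $E\log(1+|L_1|)<\infty$. Consider
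\[dX_t=-\alpha X_t\,dt+dL_t,\qquad\tau_b=\inf\{t\ge0:X_t>b\}.\]
The stationary variable $\theta$ is selfdecomposable, so it has a unimodal density $p$ \cite[Theorems 17.5, 27.13 and 53.1]{Sa}. We take $p$ continuous whenever this is possible. Let $M_b$ be the supremum of $L_t-\alpha bt$ up to an independent exponential time $e_\alpha$ with rate $\alpha$. With $\theta$ and $M_b$ independent, put
\[\kappa(b)=\alpha E\bigl[M_b\,p(b-M_b)\bigr]+\alpha P(\theta\le b<\theta+M_b).\]
Condition (B) now reads $Q(be^{-\alpha\delta/\kappa(b)})\le\delta$.

\begin{thm}\label{OU}
With these definitions, Theorem \ref{time} and formula {\rm(\ref{o2})} hold for every such $L$ and $\alpha$, with absolute constants.
\end{thm}
\begin{proof}
Let $\Delta\to0$ through powers of $1/2$. The skeleton $(X_{n\Delta})$ is an AR(1)-process with $\lambda=e^{-\alpha\Delta}$ and the same $\theta$. We mark its quantities with $\Delta$. By right-continuity, $\Delta\tau^\Delta\downarrow\tau_b$ and the overshoots converge. We show that
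\begin{equation}\label{limit}
\kappa^\Delta(b)/\Delta\to\kappa(b)\qquad\text{whenever }P(|\theta|>\delta b)\le\delta.
\end{equation}

Stationarity gives $Eh(V_1)=Eh(V_0)$, so $\kappa^\Delta=E[h(V_1)-h(V_0);V_0\le0]$. That is,
\begin{equation}\label{flux}
\kappa^\Delta(b)=\lambda^{-1}P(b-M^\Delta/\lambda<\theta\le b-M^\Delta)+(\lambda^{-1}-1)P(\theta\le b<\theta+M^\Delta).
\end{equation}
Let $Y_t=\int_0^te^{-\alpha(t-r)}dL_r$, so that $L_t=Y_t+\alpha\int_0^tY_r\,dr$. Compare this with the identity following (\ref{calm}). We see that $S^\Delta_n-(L_{n\Delta}-\alpha bn\Delta)\to0$ uniformly for bounded $n\Delta$. With $\zeta=\lfloor e_\alpha/\Delta\rfloor$ we get $M^\Delta\to M_b$ a.s. This handles the second term of (\ref{flux}). For the first term there are two cases.

Suppose that $L$ has a Gaussian part, or that its L\'evy measure $\Pi$ has mass greater than $\alpha$. The jumps contribute $\alpha^{-1}\int\Pi(dx)\int_0^{|tx|}(1-\cos v)\,dv/v$ to $-\log|Ee^{it\theta}|$. So in this case the characteristic function of $\theta$ is integrable, and $p$ is continuous. Unimodality gives $|x|p(x)\to0$ at infinity. Thus $\Delta^{-1}P(b-y/\lambda<\theta\le b-y)$ converges, uniformly in $y\ge0$, to the bounded continuous function $\alpha yp(b-y)$. This proves (\ref{limit}).

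Otherwise $L$ is compound Poisson with rate at most $\alpha$, plus a drift $d$. With probability at least $1/e$ it has no jump before time $1/\alpha$. As $P(|Y_{1/\alpha}|>2\delta b)\le2\delta$, we get $|d|\le4\delta\alpha b$. So, until the first step containing a jump, $S^\Delta$ falls by a fixed amount of order $\Delta$ per step. The index of that step takes each value with probability at most $\alpha\Delta$. Conditioning on the increments from that step on gives
\[P(y_1<M^\Delta\le y_2)\le C'(\Delta+y_2-y_1),\qquad0\le y_1<y_2,\]
with $C'$ independent of $\Delta$. Hence the measures $\Delta^{-1}P(\lambda y<M^\Delta\le y)\,dy$ have densities that are locally bounded, uniformly in $\Delta$. They converge vaguely to $\alpha yP(M_b\in dy)$. By $L^1$-approximation, their integrals of $p(b-y)$ over bounded intervals converge. Large $y$ contribute little, again because $|x|p(x)\to0$. This proves (\ref{limit}) in the second case.

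Under (A) the limit is positive by Lemma \ref{mass}(a) and Theorem \ref{rate}. For small $\Delta$ the skeleton satisfies (A) and (B) with $2\delta$. We now pass to the limit in Theorem \ref{time} and in (\ref{o2}). For the integral in (\ref{o2}), dominated convergence applies because $\kappa^\Delta(b+y)\le2\kappa^\Delta(b)$.
\end{proof}

\section{Examples}\label{sEx}
\subsection{Checking the conditions}
\begin{cor}\label{cases}
In each of the following situations, {\rm(A)} and {\rm(B)} eventually hold for every $\delta>0$. In particular $E_0\tau_b\sim1/\kappa(b)$, and $\kappa(b)\tau_b$ is asymptotically standard exponential.
\begin{enumerate}[(a)]
\item A fixed AR(1)-process with $\theta$ unbounded above, and $b\to\infty$. Here $\kappa(b)\sim P(X_0\le b<X_1)$.
\item A fixed Ornstein--Uhlenbeck process with $\theta$ unbounded above, and $b\to\infty$.
\item A fixed innovation law with mean $0$ and finite positive variance, where $\lambda\in[1/2,1)$ and $b$ vary in any way such that $P(\theta>b)>0$ and $b/\sqrt{\Var\theta}\to\infty$.
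\end{enumerate}
\end{cor}
\begin{proof}
Condition (A) is clear. By Theorem \ref{rate},
\[T\kappa\le2Tk_{2T}\le2P(T<\tau_b\le2T)\le2P\bigl(\max_{j\le2T}Y_j>b/2\bigr).\]
In case (a) the logarithmic moment gives $\kappa\log b\to0$. The same holds in case (b), after passing to the limit from the skeletons. As $\theta$ has no atoms, (B) follows. In case (a) we also have $P(M_b=0)k_1\le\kappa\le k_1$ and $P(M_b=0)\to1$.

In case (c), Kolmogorov's inequality gives $T\kappa\le C\Var\theta/b^2$. Hence $b\lambda^{\delta/\kappa}=o(\sqrt{\Var\theta})$. The laws of $\theta/\sqrt{\Var\theta}$, together with the normal law, form a weakly compact family without atoms. This gives (B).
\end{proof}

\subsection{Exponentially weighted moving averages}
The chart with control limit $d>0$ raises an alarm when $(1-\lambda)X_n>d$. So $b=d/(1-\lambda)$, and the frozen walk $S_n$ has steps $\xi=Z-d$ for every $\lambda$. Assume that $EZ=0$ and that $\psi(u)=\log Ee^{u\xi}$ is finite in a neighbourhood of $[0,t]$, where $t>0$ and $\psi(t)=0$. Lattice laws are allowed.

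\begin{cor}
As $\Delta=-\log\lambda\to0$,
\[E_0\tau_b\sim\sqrt{\frac{2\pi t\psi'(t)}\Delta}\ \exp\Bigl(\sum_{n\ge1}\frac{E\min(1,e^{tS_n})}n-\frac1\Delta\int_0^t\frac{\psi(u)}u\,du\Bigr).\]
\end{cor}
\begin{proof}
By Corollary \ref{cases}(c) we have to evaluate $\kappa$. Tilt the law of $V=\theta-b$ by $e^{tV}$. The trapezoidal rule and $\psi(t)=0$ give
\[\log Ee^{tV}=\sum_{j\ge0}\psi(t\lambda^j)=\frac1\Delta\int_0^t\frac{\psi(u)}u\,du+o(1).\]
In the same way, the tilted mean is $O(1)$ and the tilted variance is $\sigma^2\sim\psi'(t)/(t\Delta)$.

Under the tilted law, $V/\sigma$ is asymptotically normal by Lyapunov's theorem. Apply (\ref{trig}) to the first $T$ summands, with the innovations restricted to a bounded set. For $v$ in any compact set, this bounds the tilted characteristic function at $v$ by $\exp(-c'T\min(1,v^2))$, with $c'>0$ independent of $\Delta$. The usual Fourier proof of the local limit theorem therefore applies. It shows that $\sqrt{2\pi}\,\sigma$ times the tilted law converges vaguely to Lebesgue measure and is uniformly bounded on unit intervals. With $M_\infty=\sup_nS_n$ independent of $\xi$, formula (\ref{kappa}) gives
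\[\kappa\sim\frac{Ee^{tV}}{\sqrt{2\pi}\,\sigma}\int_0^\infty e^{-tx}P(x+\xi+M_\infty\le0)\,dx=\frac{Ee^{tV}}{\sqrt{2\pi}\,\sigma t}\,E\bigl(1-e^{t(\xi+M_\infty)}\bigr)^+.\]
The variable $(\xi+M_\infty)^+$ has the law of $M_\infty$. So for $0<u<t$, Spitzer's identity yields
\[E\bigl(1-e^{u(\xi+M_\infty)}\bigr)^+=(1-e^{\psi(u)})Ee^{uM_\infty}=\exp\Bigl(-\sum_{n\ge1}\frac{E\min(1,e^{uS_n})}n\Bigr).\]
Let $u\uparrow t$.
\end{proof}

For standard normal innovations the series equals $2\sum_n\Phi(-d\sqrt n)/n$, where $\Phi$ is the normal distribution function. We thus recover Siegmund's correction for discrete time \cite{Si}.

\end{document}
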